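\documentclass[draftcls,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\mat}[1]{\boldsymbol{#1}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\mH}{\mat{H}}
\newcommand{\mG}{\mat{G}}
\newcommand{\mL}{\mat{L}}
\newcommand{\mQ}{\mat{Q}}
\newcommand{\mX}{\mat{X}}
\newcommand{\mY}{\mat{Y}}
\newcommand{\mZ}{\mat{Z}}
\newcommand{\mSigma}{\mat{\Sigma}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pout}{P_{\mathrm{out}}}
\newcommand{\Pe}{P_{\mathrm{e}}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\gt}{\tilde{g}}
\newcommand{\htd}{\tilde{h}}
\newcommand{\gmt}{\tilde{\gamma}}

\begin{document}

\title{A Short Proof of the Slotted Amplify-and-Forward
Diversity-Multiplexing Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
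\maketitle

\begin{abstract}
Yang and Belfiore determined the optimal diversity-multiplexing
tradeoff~(DMT) of genie-aided slotted amplify-and-forward~(SAF)
relaying with $N$ relays and $M$ slots, and thereby bounded the DMT of
every SAF scheme. Their proof uses two determinant recursions,
Laplace's method and a linear program. In this work, we obtain both
directions of their theorem from one identity, which writes
$\det(\Id+\mG\mG^\dagger)$ as the sum of the squared minors of $\mG$.
The proof takes about half a page and gives the optimal outage
probability up to a constant factor. Then, we apply the same identity
to the half-duplex sequential SAF scheme. This recovers the known
achievability results and removes their assumption that the relays are
isolated: the bound is attained for all $N\geq2$ and $M\geq2$.
\end{abstract}

\section{Introduction and Problem Description}
\label{sec:intro}

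Relays can provide spatial diversity to single-antenna terminals in a
slow fading channel~\cite{LTW,Azarian}. The benefit is usually measured
by the diversity-multiplexing tradeoff~(DMT) of Zheng and
Tse~\cite{ZT}, which with $N$ relays cannot exceed the transmit
diversity bound $(N+1)(1-r)^+$. Yang and Belfiore~\cite{YB} introduced
the slotted amplify-and-forward~(SAF) schemes in order to approach this
bound with linear relays. Their main theorem~\cite[Th.~2]{YB} states
that, when a genie gives the relays the past source signal, the best
DMT with $M$ slots is
\begin{equation}\label{eq:dstar}
  d^*(r)=(1-r)^+ + N\left(1-\frac{M}{M-1}\,r\right)^+ .
\end{equation}
They also showed that a half-duplex scheme, the sequential SAF, attains
\eqref{eq:dstar} if the relays do not hear each other, if $M=2$, or if
$(N,M)=(2,3)$ and the relays are suitably ordered.

The proof of \eqref{eq:dstar} in \cite{YB} has three parts. The converse
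is an induction on $M$, based on a Schur complement and an eigenvalue
inequality for the determinant of a sum. The direct part is a coupled
recursion for tridiagonal determinants. The exponent is then extracted
by Laplace's method and linear programming.

The closest later work is by Sreeram \emph{et al.}~\cite{SBK}. They
showed by an information-theoretic argument that the DMT of a block
triangular matrix is at least the sum of the DMTs of its diagonal and of
its last nonzero subdiagonal, when these two are independent. This gives
a simpler proof of achievability with isolated relays. For the converse
they refer to \cite{YB}, and we know of no other proof of it. Oveis
Gharan \emph{et al.}~\cite{OBK} treated interfering relays, but without
a direct link. The case with both interference and a direct link is left
open in \cite{YB} and is recorded as open in \cite{KNK}. We are not
aware of an earlier solution.

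This leads to a question: \emph{is there one elementary reason for both
directions of \eqref{eq:dstar}?} Our answer is to look at the minors of
the channel matrix. The contributions are the following.
\begin{itemize}
\item We prove the theorem of \cite{YB} in full, by placing the outage
  event between two boxes of the same shape. No induction, asymptotic
  integration or optimization is needed. The result holds up to constant
  factors at every SNR, and for every input covariance.
\item We show that one minor of the sequential SAF matrix factors
  explicitly. It follows that \eqref{eq:dstar} is attained by
  half-duplex relays for all $N,M\geq2$, whether they are isolated or
  not. This part is not needed for the main theorem.
\end{itemize}

The expansion in minors is the classical Cauchy--Binet
formula~\cite{HJ}, and it has been used before to bound MIMO capacity,
for example in \cite{SL}. The idea of letting the diagonal and the
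subdiagonal each give a separate lower bound is present in
\cite[Lemma~4]{YB} and is the basis of \cite{SBK}. What we add is that
both lower bounds are single terms of a sum which also yields the
converse.

Throughout, matrices are in boldface, $\dagger$ is the conjugate
transpose, $(x)^+=\max(0,x)$, and logarithms are in base two. The SNR is
denoted by $\rho$, and $f\doteq\rho^a$ means $\log f/\log\rho\to a$ as
$\rho\to\infty$. Terms written $o(1)$ tend to zero with $1/\rho$ and do
not depend on the channel realization. We put $K=M-1$.

Section~\ref{sec:model} fixes the model. Section~\ref{sec:genie}
contains the main theorem, and Section~\ref{sec:seq} treats the
sequential scheme. Section~\ref{sec:conclusion} concludes. Detailed
proofs are collected in the Appendix, where parts~A and~B form the whole
proof of the main theorem.

\section{System Model}
\label{sec:model}

\subsection{Basic Assumptions}

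We use the model of \cite{YB}, with one source, one destination and $N$
relays. The direct link has gain $g_0$. Relay $j$ has gain $h_j$ from
the source, $g_j$ to the destination, and $\gamma_{j,k}$ to relay $k$.
Different links have independent, zero-mean, circularly symmetric
Gaussian gains, which are constant over a frame and known to the
destination. Their variances are fixed and positive, except that the
inter-relay gains may vanish. If they all vanish, the relays are
\emph{isolated}. Every receiver adds independent white Gaussian noise of
unit variance.

\subsection{Slotted Amplify-and-Forward}

\subsubsection{Definition}
A frame has $M\geq2$ slots of $l$ symbols. In slot $i$, the source sends
row $i$ of $\sqrt\rho\,\mX$ and relay $j$ sends row $i$ of
$\sqrt\rho\,\mX_j$, where $\mX,\mX_j\in\mathbb{C}^{M\times l}$. In an
SAF scheme, each relay sends a linear combination of the rows it has
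received in earlier slots. The coefficients may depend on $\rho$ and on
the channel gains. For every channel realization and every slot, the
total average power per symbol is at most $\rho$.

\subsubsection{Equivalent channel}
By causality, $\mX_j=\mL_j\mX+\mat{W}_j$, where $\mL_j$ is strictly lower
triangular and $\mat{W}_j$ is forwarded noise. The destination therefore
receives
\begin{equation}\label{eq:channel}
  \mY=\sqrt\rho\,\mH\mX+\mZ,\qquad
  \mH=g_0\Id+\sum_{j=1}^N g_j\mL_j .
\end{equation}
Given the gains, the columns of $\mZ$ are independent and Gaussian, with
a common covariance $\mSigma\succeq\Id$. Let
$\mQ=\frac1l\EE[\mX\mX^\dagger]$. Since $\mat{W}_j$ has zero mean and is
independent of $\mX$, the power constraint implies
\begin{equation}\label{eq:power}
  \mQ_{ii}+\sum_{j=1}^N\bigl(\mL_j\mQ\mL_j^\dagger\bigr)_{ii}\leq1,
  \qquad i=1,\ldots,M .
\end{equation}

\subsection{Diversity-Multiplexing Tradeoff and Achievability}

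A scheme has diversity gain $d$ at multiplexing gain $r$ if its rate $R$
in bits per channel use satisfies $R/\log\rho\to r$ and its error
probability satisfies $\Pe\doteq\rho^{-d}$. To avoid degenerate codes at
$r=0$, we take $R\geq2$ in this definition. The outage probability is
\begin{equation}\label{eq:outage}
  \Pout(R)=\Pr\Bigl\{\det\bigl(\Id+\rho\,\mSigma^{-1}\mH\mQ\mH^\dagger\bigr)
  <2^{MR}\Bigr\}.
\end{equation}
Like \cite{YB} and \cite{SBK}, we compute the DMT as the exponent of
\eqref{eq:outage}. This rests on two standard facts about linear Gaussian
channels, neither of which concerns relaying.

\begin{fact}\label{fact:std}
(a) Every code of rate $R\geq2$ has $\Pe\geq\Pout(R-1)/(2R)$.

(b) For $0\leq r\leq1$, the full-rate $M\times M$ codes with
non-vanishing determinant, carrying $M^2(r+o(1))\log\rho$ bits, have the
following property~\cite{TV,Elia}. For each $\delta>0$, their
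maximum-likelihood error probability over
$\mY=\sqrt\rho\,\mat{F}\mX+\mZ$ with white noise decays faster than any
power of $\rho$, uniformly over all $\mat{F}$ with
$\det(\Id+\rho\mat{F}\mat{F}^\dagger)\geq\rho^{M(r+\delta)}$.
\end{fact}

Part (a) is the Fano argument of \cite[Lemma~5]{ZT}. In outage at rate
$R-1$, a frame conveys fewer than $Ml(R-1)$ bits, so the conditional
error probability is at least $(Ml-1)/(MlR)$. Part (b) is applied with
$\mat{F}=\mSigma^{-1/2}\mH$ and $\delta\to0$, which is enough because
$d^*$ is continuous.

\section{Genie-Aided SAF and Upper Bound on the DMT}
\label{sec:genie}

\subsection{The Genie-Aided Model}

In the genie-aided model, the relays have noiseless copies of all earlier
source slots and need not be half-duplex. A scheme is thus any choice of
$\mQ$ and of strictly lower triangular $\mL_1,\ldots,\mL_N$ satisfying
\eqref{eq:power}, and the channel is \eqref{eq:channel} with
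$\mSigma=\Id$. The choice may depend on $\rho$ and on all the gains.

In the \emph{best-relay scheme}, $\mQ=\frac12\Id$, the relay with the
largest $|g_j|$ repeats slot $i$ during slot $i+1$ for $i=1,\ldots,K$,
and the other relays are silent.

\subsection{Upper Bound on the DMT}

\begin{theorem}\label{thm:main}
Let $N\geq1$ and $M\geq2$. The optimal DMT of the genie-aided model is
$d^*(r)$, and the best-relay scheme attains it. More precisely, let
\begin{equation}\label{eq:p}
  p=\min\Bigl\{1,\frac{2^{R}}{\rho}\Bigr\}\cdot
    \min\Bigl\{1,\frac{2^{MR/(M-1)}}{\rho}\Bigr\}^{N}.
\end{equation}
For all $\rho>0$ and $R\geq1$, every genie-aided scheme has
$\Pout(R)\geq c_1p$, and the best-relay scheme has $\Pout(R)\leq c_2p$.
The positive constants $c_1,c_2$ depend only on $M$, $N$ and the fading
variances.
\end{theorem}
\begin{IEEEproof}
See Appendix~B.
\end{IEEEproof}

\begin{corollary}\label{cor:ub}
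No SAF scheme with $N$ relays and $M\geq2$ slots has a DMT above
$d^*(r)$.
\end{corollary}
\begin{IEEEproof}
Its matrices satisfy \eqref{eq:power}, and replacing $\mSigma$ by $\Id$
can only increase the determinant in \eqref{eq:outage}.
\end{IEEEproof}

\subsection{Implications}

The proof shows where the two terms of \eqref{eq:dstar} come from. Up to
constants, outage occurs exactly when every squared minor of
$\sqrt\rho\,\mH\mQ^{1/2}$ is below $2^{MR}$. The relays cannot affect the
minor of order $M$, because $\det\mH=g_0^M$. They can affect only minors
of order at most $M-1$, and the best-relay scheme makes one of these as
large as the gains allow. Hence the direct link is compared with the
$M$th root of $2^{MR}$, and each relay link with its $(M-1)$th root.

This comparison is made separately for each channel realization. The
fading law enters only in the last step, where we compute the probability
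of a box.

\section{The Sequential SAF Scheme}
\label{sec:seq}

We now remove the genie and assume $N\geq2$. The sequential SAF scheme of
\cite{YB} is specified by a \emph{schedule} $j_1,\ldots,j_K$ with
$j_i\neq j_{i+1}$. Relay $j_i$ listens in slot $i$ and forwards what it
heard in slot $i+1$, so it is half-duplex. As in \cite{YB}, a scheduler
may choose the schedule from the channel gains.

\subsection{Equivalent Linear Fading Channel}

Write $\gt_i=g_{j_i}$, $\htd_i=h_{j_i}$ and
$\gmt_i=\gamma_{j_i,j_{i+1}}$, with $\gmt_0=0$. For one symbol per slot,
the signals received by relay $j_i$ and by the destination are, after
division by $\sqrt\rho$,
\begin{equation}\label{eq:seq}
\begin{aligned}
  u_i&=\htd_i\,x_i+\gmt_{i-1}b_{i-1}u_{i-1}+\rho^{-1/2}w_i,
      &&1\leq i\leq K,\\
  y_i&=g_0\,x_i+\gt_{i-1}b_{i-1}u_{i-1}+\rho^{-1/2}z_i,
      &&1\leq i\leq M,
\end{aligned}
\end{equation}
where $w_i,z_i$ are the noises and the terms in $u_0$ are absent. We take
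$\mQ=\frac12\Id$ and the relay gains
$b_i=(1+|\htd_i|+|\gmt_{i-1}|)^{-1}$. Keeping these gains below one, as in
\cite{OBK}, prevents the noise from building up. If $\rho\geq2$ and
$\EE|x_i|^2\leq\frac12$ for all $i$, the triangle inequality in $L^2$
gives $\EE|b_iu_i|^2\leq\frac12$ slot by slot. The power constraint is
therefore met by any such code.

The \emph{corner minor} of $\mH$ is the determinant left after deleting
the first row and the last column. With interfering relays the remaining
matrix is not triangular, but its determinant still factors.

\begin{lemma}\label{lem:corner}
The corner minor of the sequential SAF matrix is $b_1\cdots b_K\,\Delta$,
where
\begin{equation}\label{eq:Delta}
  \Delta=\htd_1\,\gt_K\prod_{i=1}^{K-1}
  \bigl(\gt_i\htd_{i+1}-g_0\gmt_i\bigr).
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~C.
\end{IEEEproof}

For $g_0=0$, this is the triangular determinant used in \cite{OBK}. The
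next lemma reduces optimality to a lower bound on $|\Delta|$. Let $\Gcal$
be the event that all channel gains have modulus at most $\log\rho$.

\begin{lemma}\label{lem:criterion}
Fix a permutation $\sigma$ of $\{1,\ldots,N\}$, and let $a_1,\ldots,a_N$
be functions of $g_0$ and of the inter-relay gains. Put
$v_j=g_jh_{\sigma(j)}$ and $\mu_j=\min\{|v_j|,|v_j-a_j|\}$. If the
schedule is chosen so that
\begin{equation}\label{eq:criterion}
  |\Delta|\geq\rho^{o(1)}\,(\mu_1\cdots\mu_N)^{K/N}\quad\text{on }\Gcal,
\end{equation}
then the sequential SAF scheme has DMT $d^*(r)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~D.
\end{IEEEproof}

\subsection{Isolated Relays}

In \cite{YB}, the relays are ranked by the SNR of their two-hop paths,
which in our normalization is
\[
  C_j=\frac{\rho\,|g_jh_j|^2}{(1+|h_j|)^2+|g_j|^2}.
\]
\emph{Dumb scheduling} uses all relays in turn and gives any leftover
slots to the best ones. \emph{Smart scheduling} alternates between the
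two best relays, starting with the better one.

\begin{proposition}[{\cite[Prop.~1]{YB}}]\label{prop:iso}
With isolated relays, both schedulings attain $d^*(r)$.
\end{proposition}
\begin{IEEEproof}
Take $\sigma(j)=j$ and $a_j=0$, so that $\mu_j=|g_jh_j|$. If relay $j$ is
used $n_j$ times, \eqref{eq:Delta} gives $|\Delta|=\prod_j\mu_j^{n_j}$.
In both schedulings the sequences $(n_j)$ and $(C_j)$ are ordered alike,
and $\sum_jn_j=K$. Chebyshev's sum inequality for $n_j$ and $\log C_j$
gives $\prod_jC_j^{n_j}\geq(\prod_jC_j)^{K/N}$. On $\Gcal$, the ratio
$C_j/(\rho\mu_j^2)$ lies between $\rho^{o(1)}$ and $1$, so
\eqref{eq:criterion} holds.
\end{IEEEproof}

\subsection{Non-Isolated Relays}

Read relay indices modulo $N$. For $m=1,\ldots,N$, the $m$th \emph{cyclic
schedule} is $j_i=m+i$. Let $\Delta_m$ be its value of \eqref{eq:Delta}.

\begin{proposition}\label{prop:noniso}
Let $N,M\geq2$, with no isolation assumption. Using the cyclic schedule
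with the largest $|\Delta_m|$ attains $d^*(r)$. If $N$ divides $M-1$,
then any rule for choosing $m$ attains $d^*(r)$, including a fixed
choice.
\end{proposition}
\begin{IEEEproof}
Take $v_j=g_jh_{j+1}$ and $a_j=g_0\gamma_{j,j+1}$. Then
\[
  \Delta_m=g_{m+K}\,h_{m+1}\prod_{i=1}^{K-1}(v_{m+i}-a_{m+i}).
\]
Multiplying over $m$, we get
\[
  \prod_{m=1}^N|\Delta_m|=\prod_{j=1}^N|v_j|\,|v_j-a_j|^{K-1}
  \geq(\mu_1\cdots\mu_N)^K ,
\]
so the largest $|\Delta_m|$ satisfies \eqref{eq:criterion}. If $N$
divides $K$, then $g_{m+K}h_{m+1}=v_{m+K}$. In that case, for every $m$,
\[
  |\Delta_m|\geq\prod_{i=1}^K\mu_{m+i}=(\mu_1\cdots\mu_N)^{K/N}.
\]
\end{IEEEproof}

\subsection{Discussions}

By Corollary~\ref{cor:ub} and Proposition~\ref{prop:noniso}, $d^*$ is the
optimal DMT of half-duplex SAF schemes for all $N,M\geq2$. The scheduler
only has to announce the index $m$, and it is not needed at all when $N$
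divides $M-1$.

For $(N,M)=(2,3)$, both orders of the relays are cyclic schedules. We
thus recover the optimality of the ordered scheme in
\cite[Prop.~2]{YB}, and we confirm the conjecture of \cite[Sec.~V]{YB}
that the ordering can be dropped.

\section{Conclusion and Future Work}
\label{sec:conclusion}

We derived the genie-aided SAF tradeoff from the expansion of a
determinant in squared minors. Bounding all the terms gives the converse,
and keeping two of them gives achievability. The same two terms show that
half-duplex sequential relaying attains the tradeoff in the presence of
inter-relay interference, and hence approaches the transmit diversity
bound as $M$ grows.

Two questions are not answered here. One is the DMT of the smart
scheduling of \cite{YB} when the relays interfere. The other is the best
DMT without a scheduler when $N$ does not divide $M-1$.

\section*{Appendix}

\subsection*{A. Preliminaries}

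For every $M\times M$ complex matrix $\mG$,
\begin{equation}\label{eq:CB}
  \det(\Id+\mG\mG^\dagger)=\sum_{|S|=|T|}\bigl|\det\mG_{S,T}\bigr|^2 .
\end{equation}
Here $S$ and $T$ range over sets of rows and of columns, and the empty
minor equals $1$. There are fewer than $4^M$ terms. This is the
Cauchy--Binet formula~\cite{HJ} for the product
$[\Id\ \ \mG]\,[\Id\ \ \mG]^\dagger$, since the maximal minors of
$[\Id\ \ \mG]$ are, up to sign, the minors of $\mG$ of all orders.

We also use Hadamard's inequality~\cite{HJ}: the modulus of a determinant
is at most the product of the Euclidean norms of its rows.

\subsection*{B. Proof of Theorem~\ref{thm:main}}

Let $t=2^{MR}\geq2$ and $\mG=\sqrt\rho\,\mH\mQ^{1/2}$. Outage means that
the sum \eqref{eq:CB} is less than $t$. For $c>0$, define the box
\[
  \Bcal(c)=\Bigl\{\rho|g_0|^2<c\,t^{1/M}\ \text{ and }\
  \rho|g_j|^2<c\,t^{1/K}\ \text{ for }j=1,\ldots,N\Bigr\}.
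\]

\emph{1) Every scheme is in outage on a small box.}
Put $\varepsilon=4^{-M}/2$ and $c_0=\varepsilon/(N+1)^2$, and suppose
that $\Bcal(c_0)$ occurs. By \eqref{eq:power}, the rows of $\mQ^{1/2}$
and of each $\mL_j\mQ^{1/2}$ have norm at most $1$. Since
$t^{1/M}\leq t^{1/K}$, every row of $\mG$ has squared norm at most
\[
  \rho\,\bigl(|g_0|+\cdots+|g_N|\bigr)^2\leq\varepsilon\,t^{1/K}.
\]
By Hadamard's inequality, a squared minor of order $k$ with
$1\leq k\leq K$ is at most $\varepsilon^kt^{k/K}\leq\varepsilon t$. The
same inequality gives $\det\mQ\leq1$. As $\det\mH=g_0^M$, the squared
minor of order $M$ is
\[
  (\rho|g_0|^2)^M\det\mQ\leq c_0^M\,t\leq\varepsilon t .
\]
The sum \eqref{eq:CB} is therefore less than
$1+4^M\varepsilon t=1+t/2\leq t$.

\emph{2) The best-relay scheme is in outage only on a large box.}
Let $g$ be a gain of largest modulus among $g_1,\ldots,g_N$. The matrix
$\mH$ has $g_0$ on its diagonal, $g$ just below it, and zeros elsewhere.
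Its determinant is $g_0^M$. Deleting its first row and last column leaves
a triangular matrix with determinant $g^K$. Hence
\[
  \bigl(\rho|g_0|^2/2\bigr)^M\qquad\text{and}\qquad
  \bigl(\rho|g|^2/2\bigr)^K
\]
are two terms of \eqref{eq:CB}. In outage both are less than $t$, which
is the event $\Bcal(2)$.

\emph{3) The two boxes have comparable probabilities.}
The $|g_j|^2$ are independent and exponentially distributed, and
$\Pr\{|g_j|^2<x\}$ is within constant factors of $\min\{1,x\}$. For each
fixed $c$, the probability of $\Bcal(c)$ is thus within constant factors
of the quantity $p$ in \eqref{eq:p}. Finally,
$p\doteq\rho^{-d^*(r)}$ when $R/\log\rho\to r$.\hfill$\blacksquare$

\subsection*{C. Proof of Lemma~\ref{lem:corner}}

Set the noises and $x_M$ to zero in \eqref{eq:seq}. The corner minor is
the determinant of the map $(x_1,\ldots,x_K)\mapsto(y_2,\ldots,y_M)$,
which we factor through $(u_1,\ldots,u_K)$. The map from $x$ to $u$ is
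lower triangular with diagonal $\htd_1,\ldots,\htd_K$, and these entries
are almost surely nonzero. Eliminating $x_{i+1}$ from \eqref{eq:seq}
gives
\[
  y_{i+1}=b_i\Bigl(\gt_i-\frac{g_0\gmt_i}{\htd_{i+1}}\Bigr)u_i
          +\frac{g_0}{\htd_{i+1}}\,u_{i+1}\quad(1\leq i<K),
  \qquad y_M=b_K\gt_K\,u_K .
\]
So the map from $u$ to $y$ is upper triangular. The product of the two
diagonals is $b_1\cdots b_K\,\Delta$.\hfill$\blacksquare$

\subsection*{D. Proof of Lemma~\ref{lem:criterion}}

By Corollary~\ref{cor:ub}, only achievability has to be shown. The
complement of $\Gcal$ has probability smaller than any power of $\rho$.
On $\Gcal$ we have $(1+2\log\rho)^{-1}\leq b_i\leq1$. The entries of
$\mSigma$ are polynomials in the $b_i$, the gains and their conjugates,
so $\det\mSigma\leq\rho^{o(1)}$ on $\Gcal$, for every schedule. Since
$\mSigma\succeq\Id$,
\[
  \det\bigl(\Id+\tfrac\rho2\mSigma^{-1}\mH\mH^\dagger\bigr)
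  =\frac{\det\bigl(\mSigma+\frac\rho2\mH\mH^\dagger\bigr)}{\det\mSigma}
  \geq\frac{\det\bigl(\Id+\frac\rho2\mH\mH^\dagger\bigr)}{\det\mSigma}.
\]
Apply \eqref{eq:CB} to the last numerator, and keep only the full
determinant and the corner minor. By Lemma~\ref{lem:corner} and
\eqref{eq:criterion}, an outage on $\Gcal$ at multiplexing gain $r$
implies
\begin{equation}\label{eq:two}
  |g_0|^2\leq\rho^{-(1-r)+o(1)}
  \qquad\text{and}\qquad
  (\mu_1\cdots\mu_N)^2\leq\rho^{-N(1-Mr/K)+o(1)} .
\end{equation}

Fix $0<\theta<1$. The function $|z|^{-2\theta}$ is integrable over the
unit disc of $\mathbb{C}$, and the $g_j$ and $h_j$ have bounded
densities. Hence there is a constant $A$ with
$\EE|\xi-a|^{-2\theta}\leq A$ for all $a\in\mathbb{C}$, whenever $\xi$ is
one of these gains. Integrating first over $g_j$, we find
\[
  \EE|v_j-a|^{-2\theta}
  =\EE\Bigl[|h_{\sigma(j)}|^{-2\theta}\,
     \bigl|g_j-a/h_{\sigma(j)}\bigr|^{-2\theta}\Bigr]\leq A^2 .
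\]

Now condition on $g_0$ and the inter-relay gains. The $a_j$ become
constants, the $\mu_j$ are independent, and
$\EE\,\mu_j^{-2\theta}\leq2A^2$. By Markov's inequality, the conditional
probability that $(\mu_1\cdots\mu_N)^2\leq\tau$ is at most
$\min\{1,(2A^2)^N\tau^\theta\}$. The first event in \eqref{eq:two}
depends only on $g_0$, so
\[
  \Pout\leq\rho^{-(1-r)^+-\theta N(1-Mr/K)^++o(1)} .
\]
Letting $\theta\to1$ completes the proof.\hfill$\blacksquare$

\end{document}
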